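\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cn}{div}
\DeclareMathOperator{\dist}{dist}
\def\xR{\mathbb{R}}
\def\xZ{\mathbb{Z}}
\def\xE{\mathbb{E}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\ul{\mathrm{ul}}
\def\rin{\rho_{\mathrm{in}}}
\def\Rr{\mathcal{R}}
\def\Tr{\mathcal{T}}
\def\Ur{\mathcal{U}}
\def\jb#1{\langle #1\rangle}
\def\norm#1{\lVert #1\rVert}

\begin{document}

\title{A Critical Temperature Ratio for the Zero Mach Number Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low Mach number limit system of the full Navier--Stokes equations with large temperature variations, for a perfect gas with constant viscosity and conductivity in $\xR^3$. We show that the validity of Leray's theory depends on the ratio of the extreme temperatures. The critical value is $e^{2\,\mathrm{Pr}}$, where $\mathrm{Pr}$ is the Prandtl number. Below this value, and for $\mathrm{Pr}\le5/3$, there is a global weak solution for all data of finite energy and all forces in $L^1_tL^2_x$. Above it, for every Prandtl number, there are smooth solutions, with data and force arbitrarily small in these norms, whose kinetic energy tends to infinity in finite time. They are built from columnar vortices which run a thermodynamic cycle.
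\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zero Mach number equations describe slow flows of a gas whose temperature varies by a large factor. They raise two mathematical questions. The first is whether compressible flows converge to their solutions. Locally in time this was proved by Alazard~\cite{Al}; for domains with boundaries see~\cite{GJJO,Sun}. The second, asked by P.-L. Lions~\cite[\S8.8]{Lions}, is whether the limit equations have global solutions of finite energy, as the incompressible Navier--Stokes equations do~\cite{Leray}.

We address the second question in Leray's setting of square integrable data and forces in $L^1_tL^2_x$. The answer changes at an explicit temperature ratio.

\subsection{Statement of the problem}
Consider a perfect gas with constant viscosity and heat conductivity. In suitable units, the limit system of~\cite{Al,Maj} with a body force $f$ is
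\begin{equation}\label{ZM}
\left\{
\begin{aligned}
&\cn v=\Delta\theta,\qquad \rho=1/\theta,\\
&\rho(\partial_tv+v\cdot\nabla v)+\nabla\pi-\mu\Delta v=f,\\
&\rho(\partial_t\theta+v\cdot\nabla\theta)=\Delta\theta .
\end{aligned}
\right.
\end{equation}
Here $x\in\xR^3$, the temperature $\theta$ tends to $1$ at infinity, and $\mu>0$ is the Prandtl number. By the maximum principle the bounds
\begin{equation}\label{range}
\theta_-\le\theta\le\theta_+
\end{equation}
are propagated. The constants $0<\theta_-\le1\le\theta_+$ are fixed throughout.

Since $v$ is not divergence free, the pressure does work, and there is no obvious bound for the kinetic energy. The conservation of the total energy of the gas gives none, because the kinetic part is smaller than the internal part by the square of the Mach number.

Strong solutions exist locally in time, and globally for small data; see Embid~\cite{Embid} and Danchin and Liao~\cite{DL}. For large data the known global results are of three kinds. Kazhikhov and Smagulov~\cite{KS} treated a related model from which the terms quadratic in the diffusion are removed. Secchi~\cite{Secchi} and Lions~\cite{Lions} treated planar flows with small diffusion or nearly constant density. Finally, Bresch, Essoufi and Sy~\cite{BES} found a relation between variable viscosity and conductivity under which there is an exact energy; see Liao~\cite{Liao}, and Bresch, Giovangigli and Zatorska~\cite{BGZ}, who relaxed the relation to an inequality. The exact relation requires the viscosity to decrease with the temperature. To our knowledge it has remained open whether some restriction is really needed.

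\subsection{Global existence below the critical ratio}
A \emph{finite energy weak solution} is a pair $(\theta,v)$ satisfying~\eqref{range}, with $\theta-1$, $\nabla\theta$ and $v$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for all $T$, such that $\cn v=\Delta\theta$, $\partial_t\rho+\cn(\rho v)=0$, and the momentum equation holds in conservative form against divergence free test fields.

\begin{theorem}\label{thm:global}
Assume that $\log(\theta_+/\theta_-)<2\mu$ and $\log(\theta_+/\theta_-)\le10/3$. Let $\theta_0-1\in H^1(\xR^3)$ and $v_0\in L^2(\xR^3)$ satisfy~\eqref{range} and $\cn v_0=\Delta\theta_0$, and let $f\in L^1(0,\infty;L^2)$. Then~\eqref{ZM} has a global finite energy weak solution with these data, and
\begin{equation}\label{leray}
\norm{v}_{L^\infty(0,\infty;L^2)}+\norm{\nabla v}_{L^2(0,\infty;L^2)}
\le C\bigl(\norm{v_0}_{L^2}+\norm{f}_{L^1(0,\infty;L^2)}\bigr),
\end{equation}
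where $C$ depends only on $\mu$ and $\theta_\pm$.
\end{theorem}

The second assumption follows from the first when $\mu\le5/3$, which covers the usual gases.

\subsection{Blow-up above the critical ratio}
Our main result shows that the first assumption cannot be weakened.

\begin{theorem}\label{thm:blowup}
Let $\mu>0$ and assume that $\log(\theta_+/\theta_-)>2\mu$. For every $\delta>0$ there exist $T\in(0,\delta)$ and an axisymmetric solution of~\eqref{ZM} on $[0,T)\times\xR^3$, satisfying~\eqref{range}, such that $\theta-1$, $v$ and $f$ belong to $C^\infty([0,T);H^\infty(\xR^3))$,
$$
\norm{\theta(0)-1}_{H^1}+\norm{v(0)}_{L^2}+\int_0^T\norm{f(t)}_{L^2}\,dt\le\delta,
$$
and
$$
\lim_{t\to T}\norm{v(t)}_{L^2}=+\infty .
$$
\end{theorem}

Above the ratio $e^{2\mu}$ there is therefore no \emph{a priori} estimate in the energy class, linear or not, even for small data and short times. The smooth solution of Theorem~\ref{thm:blowup} has no continuation as a finite energy weak solution. For $\mu=0.7$, the value for air, the critical ratio is about $4$, which is below the ratios met in flames.

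\begin{remark}
\textbf{i.} For the incompressible equations, a force in $L^1_tL^2_x$ can destroy uniqueness~\cite{ABC}, but the bound~\eqref{leray} holds. The energy in Theorem~\ref{thm:blowup} is drawn from heat, and the force only steers the flow.

\noindent\textbf{ii.} The force is not claimed to be smooth at $t=T$. We do not settle the case $f=0$, the critical ratio itself, or the range $10/3<\log(\theta_+/\theta_-)<2\mu$ which appears when $\mu>5/3$.
\end{remark}

Let us describe the mechanism. A vortex with a hot core contracts as the core cools, and it spins up. For a Rankine vortex this gain exceeds the viscous loss exactly when the temperature ratio exceeds $e^{2\mu}$. One such stroke yields a bounded gain. The difficulty is to repeat it: the core must be replaced and the velocity profile restored, using a force whose effect is smaller than the gain. We do this with nearly free inviscid motions in which one annular layer of the vortex passes through another. On the profile they act as a convolution in the variable $\log r$. After many of them, the profile depends essentially only on the energy. Since they are reversible, a spent vortex can be turned into a fresh one with the same energy.

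Several ideas come from elsewhere. The interchange of rings goes back to Rayleigh~\cite{Ray}, and the use of $\sqrt\rho\,v$ for steady flows to Yih~\cite{Yih}. Flows with crossing trajectories, and their realization by thin layers, are due to Brenier~\cite{Br1,Br2} and Shnirelman~\cite{Sh1}. Shnirelman~\cite{Sh2} also put forward the principle that ideal flows of equal energy and momentum can be joined by perturbations which are small in $L^2$. The self-similar transport of Section~\ref{sec:blowup} is in the spirit of~\cite{ACM}. The versions needed here are proved below.

\section{Main results for columnar flows}\label{sec:main}

\subsection{Change of variables}
Set $u=v-\nabla\theta$, so that $\cn u=0$. The temperature equation becomes
\begin{equation}\label{rho}
\partial_t\rho+u\cdot\nabla\rho=\Delta\log\rho .
\end{equation}
Its gradient gives $(\partial_t+v\cdot\nabla)\partial_i\theta=\partial_i(\theta\Delta\theta)-\partial_iv_j\partial_j\theta$. Moreover $\rho\nabla(\theta\Delta\theta)-\frac12\rho\nabla|\nabla\theta|^2$ differs from $\cn(\rho\nabla\theta\otimes\nabla\theta)$ by a gradient. Hence, with a new pressure $\Pi$, the momentum equation reads $f=f_1+f_2$, where
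\begin{equation}\label{mom}
\begin{aligned}
f_1&=\rho(\partial_tu+v\cdot\nabla u)-\mu\Delta u+(\partial_j\log\rho)\nabla u_j+\nabla\Pi,\\
f_2&=\cn(\rho\nabla\theta\otimes\nabla\theta).
\end{aligned}
\end{equation}
To prove Theorem~\ref{thm:blowup} we prescribe $u$ and $\Pi$, solve~\eqref{rho}, and estimate~\eqref{mom}. The standard properties (A1)--(A5) of~\eqref{rho} are listed in the appendix.

We use cylindrical coordinates $(r,\varphi,z)$ and set $s=r^2$. Axisymmetric velocities are written
\begin{equation}\label{ansatz}
u=w+\frac{G}{r\sqrt\rho}\,e_\varphi ,
\end{equation}
where the meridional part $w$ is a Hamiltonian field in the variables $(s,z)$. This form has two advantages. The function $G$ does not enter~\eqref{rho}. The centrifugal force is $G^2r^{-3}e_r$, so it is a gradient as soon as $G$ is independent of $z$, whatever $\rho$ may be.

\subsection{Programs}
\begin{nota}
Set $I=[1/\theta_+,1/\theta_-]$. A \emph{density} is a smooth axisymmetric function with values in $I$ and bounded derivatives. A \emph{swirl} is an axisymmetric function $G$, $1$-periodic in $z$ and zero for large $r$, such that $G/r^2$ is smooth on $\xR^3$. With $\jb{y}=(1+y^2)^{1/2}$, we set
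\begin{gather*}
\norm{\phi}_{\ul}^2=\sup_{z_0}\int_{z_0<z<z_0+1}|\phi|^2dx,\qquad
\norm{\phi}_{W}=\sup_{z_0}\int\frac{|\phi|\,dx}{\jb{r}^{3}\jb{z-z_0}^{2}},\\
\norm{\phi}_X=\norm{\phi}_W+\sup_{0<|h|\le1}|h|^{-1/5}\norm{\phi(\cdot+h)-\phi}_W .
\end{gather*}
\end{nota}

The next definition describes flows whose amplitude $\Lambda$ tends to infinity, with the force divided by $\Lambda$. This limit is justified in Section~\ref{sec:blowup}.

\begin{definition}
A \emph{program} is a finite sequence of operations of the following types, acting on a density $\rho$ and a swirl $G$.
\begin{enumerate}[(1)]
\item A \emph{kick} replaces $G$ by another swirl $G'$ and leaves $\rho$ unchanged. Its cost is $\norm{(G-G')/r}_{\ul}$.
\item A \emph{stirring} transports $\rho$ and $G$ by a meridional field $w$. The stream function of $w$ is smooth, $1$-periodic in $z$, and compactly supported in time and in $s\in(0,\infty)$. A smooth pressure $p(t,r)$, zero for large $r$, is also given. The residual is
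$$\Rr=\rho(\partial_tw+w\cdot\nabla w)+(\partial_rp-G^2r^{-3})e_r .$$
\item In a \emph{stroke}, $G=G(t,r)$ is prescribed and smooth, and $\partial_t\rho=\Delta\log\rho$. With $V=G/(r\sqrt\rho)$, the residual is
$$\Rr=\rho\bigl(\partial_tV+\nabla\theta\cdot\nabla V+r^{-1}V\partial_r\theta\bigr)-\mu(\Delta-r^{-2})V .$$
\end{enumerate}
The functions $G,w,p$ do not depend on $\rho$. The \emph{cost} of the program on a set $\Ur$ of initial densities is the sum of the costs of its kicks and of $\int\sup_{\Ur}\norm{\Rr(t)}_{\ul}\,dt$.
\end{definition}

A \emph{profile} is a pair $(\rho,F)$ of functions of $s>0$ of the following kind: $\rho$ is piecewise smooth, of bounded variation, with values in $I$; $F$ is nonnegative, bounded, zero for large $s$, and $\int F\,ds/s<\infty$. It stands for the vortex with $G=\sqrt F$, whose energy per unit length is $\frac\pi2\int F\,ds/s$.

\begin{definition}
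We write $(\rho,F)\leadsto(\rho',F')$ \emph{at cost $c$} if, for every $\delta>0$, there are a program and an $X$-neighborhood $\Ur$ of $\rho$ with the following properties. The cost on the densities of $\Ur$ is at most $c+\delta$. The final densities are within $\delta$ of $\rho'$ in $X$. The initial and final swirls are within $\delta$ of $\sqrt F$ and $\sqrt{F'}$ for the norm $\norm{\cdot/r}_{\ul}$.
\end{definition}

This relation is transitive and the costs add. To see this, choose the second program first, make the first one end in its neighborhood $\Ur$, and join the two by a kick. The relation is also closed under $X$-limits of $\rho'$. A single kick gives $(\rho,F)\leadsto(\rho,F')$ at the cost $d(F,F')$, where
\begin{equation}\label{kick}
d(F,F')^2=\pi\int_0^\infty\bigl(\sqrt F-\sqrt{F'}\bigr)^2\frac{ds}s\le\pi\int_0^\infty|F-F'|\frac{ds}s .
\end{equation}

\subsection{Amplification}
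The main step towards Theorem~\ref{thm:blowup} is that a program can produce a vortex whose norm is much larger than its cost.

\begin{theorem}\label{thm:amp}
Assume that $\log(\theta_+/\theta_-)>2\mu$. There are a compact interval $I^\sharp$ in the interior of $I$ and a constant $C$ with the following property. Let $\rho_h,\rho_c\in I$ satisfy $\rho_h<\min I^\sharp$ and $\rho_c>\max I^\sharp$. Let $\nu$ be a large enough integer, and set $\sigma=\exp(\nu^{0.6})$. Denote by $\rin$ the value at time $\sigma^4$ of the solution of $\partial_t\rho=\Delta\log\rho$ with data
\begin{equation}\label{step}
\rho_h\mathbf 1_{r<\sigma^3}+\rho_c\mathbf 1_{r\ge\sigma^3}.
\end{equation}
Then $(\rin,0)\leadsto(\rho',F')$ at cost $C\nu^{0.3}$, for some profile with $d(0,F')\ge\nu^{0.31}/C$.
\end{theorem}

Theorem~\ref{thm:global} is proved in Section~\ref{sec:energy}. Theorem~\ref{thm:amp} is proved in Sections~\ref{sec:fast}--\ref{sec:cycle}, and Theorem~\ref{thm:blowup} is deduced from it in Section~\ref{sec:blowup}.

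\section{Energy estimates}\label{sec:energy}

\subsection{An identity for the kinetic energy}
Let $b=\log\theta$. Since $\rho\nabla\theta=\nabla b$ is orthogonal to $u$,
$$
E:=\frac12\int\rho|v|^2=\frac12\int\rho|u|^2+\frac12\int\rho|\nabla\theta|^2 .
$$
Set $q=\rho|\nabla\theta|^2$. Let $\alpha$ be the second derivative of $\theta$ in the direction of $\nabla\theta$ (in any direction where $\nabla\theta=0$), and let $\beta=\Delta\theta-\alpha$. Testing~\eqref{mom} with $u$, and the equation for $\nabla\theta$ with $\nabla b$, we find
\begin{align*}
\frac12\frac d{dt}\int\rho|u|^2&=-D_1+\int\rho\nabla\theta\otimes\nabla\theta:\nabla u+\int f\cdot u,\\
\frac12\frac d{dt}\int\rho|\nabla\theta|^2&=-D_2-\int\rho\nabla\theta\otimes\nabla\theta:\nabla u,
\end{align*}
where
$$
D_1=\int\mu|\nabla u|^2+b\,\partial_iu_j\partial_ju_i,\qquad D_2=\int(\Delta\theta)^2-\beta q .
$$
In the second identity we used $\theta\Delta b=\Delta\theta-q$. The coupling terms cancel:
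\begin{equation}\label{energy}
\frac{dE}{dt}+D_1+D_2=\int f\cdot u .
\end{equation}

\begin{lemma}\label{lem:coercive}
Under the assumptions of Theorem~$\ref{thm:global}$, $D_1+D_2\ge c\norm{\nabla v}_{L^2}^2$ for some $c>0$.
\end{lemma}

\begin{proof}
\textbf{a)} For $D_1$ we argue as in~\cite{KS}. Since $\int\partial_iu_j\partial_ju_i=0$, we may subtract from $b$ the midpoint of $[\log\theta_-,\log\theta_+]$. Hence $D_1\ge\bigl(\mu-\frac12\log(\theta_+/\theta_-)\bigr)\norm{\nabla u}_{L^2}^2$.

\textbf{b)} For any smooth function $h=h(b)$,
$$
\cn(hq\nabla\theta)=h(3\alpha+\beta)q+(h'-h)q^2 .
$$
Also $\int(\Delta\theta)^2=\int\frac14(\Delta\theta)^2+\frac34|\nabla^2\theta|^2$ and $|\nabla^2\theta|^2\ge\alpha^2+\beta^2/2$. Therefore
\begin{align*}
D_2&\ge\int\Bigl(\alpha+\frac\beta4\Bigr)^2+\frac9{16}\beta^2+3h\Bigl(\alpha+\frac\beta4\Bigr)q+\Bigl(\frac h4-1\Bigr)\beta q+(h'-h)q^2\\
&\ge\int\Bigl(h'-\frac{41}{18}h^2-\frac79h-\frac49\Bigr)q^2 .
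\end{align*}
The maximal solutions of $h'=\frac{41}{18}h^2+\frac79h+\frac49$ live on intervals of length $6\pi/\sqrt{31}>10/3$. We can thus choose $h$ on $[\log\theta_-,\log\theta_+]$ so that the last bracket is a positive constant. Then $\norm{q}_{L^2}^2\les D_2$. Since $\norm{\nabla^2\theta}_{L^2}^2=D_2+\int\beta q$, it follows that $\norm{\nabla^2\theta}_{L^2}^2\les D_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
Choose a sequence $(\phi_k)$ which is dense among the divergence free test fields. Regularize $f$ and $\theta_0$, keeping~\eqref{range}. Let $u^N(t)$ belong to the span of $\phi_1,\dots,\phi_N$, let $\rho^N$ solve~\eqref{rho} exactly, and impose~\eqref{mom} against $\phi_1,\dots,\phi_N$. This problem is locally solvable by a fixed point argument. The proof of~\eqref{energy} tests~\eqref{mom} only with $u^N$, so~\eqref{energy} holds. By Lemma~\ref{lem:coercive}, the approximate solutions are global and satisfy~\eqref{leray} uniformly. Moreover $\norm{\rho^N-1}_{L^2}$ is nonincreasing.

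Since $\partial_t\rho^N$ is bounded in $L^\infty_tH^{-1}$, a subsequence of $\rho^N$ converges in $C_tL^2_{loc}\cap L^2_tH^1_{loc}$, locally in time. The functions $t\mapsto\int\rho^Nu^N\cdot\phi_k$ are equicontinuous, so we may assume that they converge for all $t$ and $k$. Two weak limit points of $u^N(t)$ then differ by a divergence free field $y$ with $\int\rho y\cdot\phi_k=0$ for all $k$, whence $y=0$. Thus $u^N(t)$ converges weakly for every $t$. Together with the bound in $L^2_tH^1$, this gives strong convergence in $L^2_tL^2_{loc}$. We can now pass to the limit in $\rho^Nv^N\otimes v^N$, and the theorem follows.\qed

\section{Fast regime}\label{sec:fast}

In this section we construct stirrings of arbitrarily small cost.

\subsection{Crossing rings}
We first allow the rings $\{s=\ell\}$ to pass through each other. A \emph{ring motion} is a measurable family of paths $\omega_\ell(t)=r_\ell(t)^2$, for $\ell>0$ and $0\le t\le T$, such that:
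\begin{enumerate}[(i)]
\item $\omega_\ell(t)=\ell$ for $t$ near $0$, and also for $\ell$ outside a compact interval $J_0\subset(0,\infty)$;
\item $\dot\omega_\ell$ and $\ddot\omega_\ell$ are uniformly bounded, and vanish for $t$ near $T$;
\item $\ell\mapsto\omega_\ell(t)$ preserves Lebesgue measure, and for $t=T$ it permutes finitely many intervals by translations.
\end{enumerate}

\begin{lemma}\label{lem:relax}
Let $(\rho,F)$ be a profile with $F=0$ near $s=0$, and let $(\rho',F')$ be its image under a ring motion at time $T$. Let $P(t,s)$ be bounded and compactly supported in $s>0$. Then $(\rho,F)\leadsto(\rho',F')$ at cost
\begin{equation}\label{ringcost}
\int_0^T\Bigl(\pi\int\bigl|\rho(\ell)\ddot r_\ell-F(\ell)r_\ell^{-3}+P(t,\omega_\ell)\bigr|^2d\ell\Bigr)^{1/2}dt .
\end{equation}
\end{lemma}

\begin{proof}
We stack the rings in thin horizontal layers indexed by $\ell$. Approximate $\sqrt F$ and $P$, boundedly and in $L^2$, by smooth functions $G$ and $\partial_rp$ compactly supported in $s>0$. By (iii), this changes~\eqref{ringcost} as little as we wish.

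\textbf{a)} \emph{The flow.} Take $L$ so large that $(0,L)$ contains $J_0$ and these supports. Let $\kappa\in C_0^\infty(0,L)$ be equal to $1$ near $J_0$, and regard $\ell$ as a point of $\xR/L\xZ$. We use two small parameters $\gamma\ll\beta$. Let $\zeta_\beta$ be an $L$-periodic mollifier of width $\beta$. Let $\xi(t,\ell)$ be the mollification of $\omega_\ell(t)-\ell$ at scale $\gamma$ in both variables, and let $X_\ell(t,\cdot)$ be the flow of $\kappa\partial_s$ at time $\xi(t,\ell)$. The layer $\ell$ is given the initial thickness
$$
c_\ell(0,s)=(1-\gamma)\zeta_\beta(s-\ell)+\gamma/L>0,
$$
and $c_\ell(t,s)\,ds$ is the image of $c_\ell(0,s)\,ds$ under $X_\ell(t,\cdot)$. The first term is simply translated by $\xi(t,\ell)$. The total thickness $c=\int c_\ell\,d\ell$ equals $1$ at $t=0$ and outside the support of $\kappa$. By (iii), as $\gamma\to0$, the function $c-1$ tends to $0$ boundedly and for almost every $t$. So do its derivatives of order at most two in $t$ and of any order in $s$.

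With $s=X_\ell(t,s')$, set
$$
\Phi_t(s',\ell)=\Bigl(\int_0^sc(t,\cdot),\ y\Bigr),\qquad y=\frac1{c(t,s)}\int_0^\ell c_{\ell'}(t,s)\,d\ell'\in\xR/\xZ .
$$
This is a diffeomorphism with Jacobian $c_\ell(0,s')$. Hence $\Phi_t\circ\Phi_0^{-1}$ is a smooth area preserving isotopy. It is the identity for $s$ near $0$ and $L$, and we extend it by the identity. It preserves the line $y=0$, so its stream function is periodic in $y$ and compactly supported in $s$. We obtain a stirring by setting $z=\lambda y$, where $1/\lambda$ is the integer part of $\beta^{-3}$.

\textbf{b)} \emph{The cost.} Let $\gamma\to0$. The labels $(s',\ell)$ are then distributed according to $\zeta_\beta(s'-\ell)\,ds'd\ell$, and the $s$-coordinate of the corresponding particle tends to $\omega_\ell(t)+s'-\ell$, with two time derivatives, in $L^2$. If next $\beta\to0$, the radial residual contributes~\eqref{ringcost} in the limit, by continuity of translations in $L^2$. Two time derivatives of $y$ involve at most two derivatives of $\zeta_\beta$. Thus (iii) gives $|\ddot y|\les\beta^{-2}$, and the vertical residual is $O(\lambda\beta^{-2})=O(\beta)$. In the same way, the final swirl tends to $\sqrt{F'}$ in $L^2$, up to the initial approximation.

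\textbf{c)} \emph{The final density.} The map $\ell\mapsto\omega_\ell(T)-\ell$ is piecewise constant. Hence the transported function $\rho_T$ differs from $\rho'$ by $O(\beta)$ in $L^1(ds\,dy)$ when $\gamma$ is small. As a function of $(s,\ell)$, it has total variation $O(1)$. Since $\partial_sy$ and $\partial_\ell y$ are $O(1/\beta)$, its total variation in the variables $(s,z)$, per unit height, is $O(\beta^{-1}+\lambda^{-1})=O(\beta^{-3})$. Therefore
$$
\norm{\rho_T-\rho'}_X\les\beta^{4/5}\beta^{-3/5}=\beta^{1/5}.
$$

\textbf{d)} Now fix the stirring. Its residual depends continuously on the initial density for the norm $\norm{\cdot}_W$. Composition with its flow is bounded on $X$, by interpolation between $L^1$ and $W^{1,1}$. The conclusions thus hold on an $X$-neighborhood of $\rho$.
\end{proof}

\subsection{Interchange of two layers}
\begin{proposition}\label{prop:swap}
Let $a\ge0$ and $S,\sigma>0$. Let $(\rho,F)$ be a profile such that $F_A(m):=F(a+m)$ is nondecreasing on $(0,S)$ and
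\begin{equation}\label{balance}
F(n+S)=F_B(n):=\frac{\int_0^SF_A(m)(m+n)^{-2}\,dm}{\int_0^S(m+n)^{-2}\,dm}\qquad(a<n<a+\sigma).
\end{equation}
Let $(\rho',F')$ be obtained by exchanging the intervals $A=(a,a+S)$ and $B=(a+S,a+S+\sigma)$ by translations. Then $(\rho,F)\leadsto(\rho',F')$ and $(\rho',F')\leadsto(\rho,F)$, both at cost $0$.
\end{proposition}

\begin{proof}
Assume first that $a>0$ and that $F_A$ is not constant. A kick of arbitrarily small cost makes $F$ vanish near $0$. By moving the pieces of $B$ one after the other, we may also assume that $\rho_B(n):=\rho(n+S)$ is smooth on $[a,a+\sigma]$.

\textbf{a)} \emph{Free fall of one ring.} Label the rings of $A$ by $m$ and those of $B$ by $n$. The two rings will meet at $s=m+n$. Set
$$
K(m,n)=\int_0^m\frac{F_B(n)-F_A(m')}{(m'+n)^2}\,dm' .
$$
By~\eqref{balance}, $K$ vanishes at $m=0$ and $m=S$. Since $F_A$ is monotone and $F_A(0+)<F_B(n)<F_A(S-)$, we have $K\ge c\,m(S-m)$ and $|\partial_n^kK|\le C_k\,m(S-m)$. Therefore
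$$
\tau(m,n)=\int_m^S\Bigl(\frac{\rho_B(n)}{4(m'+n)K(m',n)}\Bigr)^{1/2}dm'
$$
is bounded, with all its derivatives in $n$. Consider the path which is at $r^2=m+n$ at time $\tau(m,n)$. It satisfies $\rho_B\dot r^2=K$. So it starts and ends at rest, and
\begin{equation}\label{fall}
\rho_B(n)\ddot r=\bigl(F_B(n)-F_A(m)\bigr)r^{-3}.
\end{equation}

\textbf{b)} \emph{The schedule.} Let $N$ be a smooth function, equal to $a$ on $(-\infty,1]$, equal to $a+\sigma$ on $[2,\infty)$, and increasing in between. For small $\eta$, release the ring $n$ along this path at time $N^{-1}(n)/\eta$. It meets the ring $m$ at time $N^{-1}(n)/\eta+\tau(m,n)$, which is increasing in $n$ and decreasing in $m$. Place the ring $m$ of $A$ at $s=m+n(t,m)$, where $n(t,m)$ is the unique solution of
$$
n=N\bigl(\eta(t-\tau(m,n))\bigr).
$$
Differentiating this relation gives $\partial_tn=O(\eta)$ and $\partial_t^2n=O(\eta^2)$.

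At each time, the graph of $n(t,\cdot)$, completed by vertical segments, is a monotone curve from $(0,a)$ to $(S,a+\sigma)$. This curve is parametrized by $s=m+n$. The rings of $A$ are distributed along it according to $dm$, and those of $B$ according to $dn$. Since $dm+dn=ds$, we have defined a ring motion.

The rings of $A$ fill an interval, and all rings outside it are at rest. Define $P=F/r^3$, using the ring of $A$ located at $s$ when there is one, and the resting ring otherwise. By~\eqref{fall}, the integrand of~\eqref{ringcost} vanishes for the falling rings. It also vanishes for the resting ones, and it is $O(\eta^2)$ on $A$. The motion lasts $O(1/\eta)$, so its cost is $O(\eta)$. We conclude by Lemma~\ref{lem:relax}, which applies as well to the reversed motion.

\textbf{c)} \emph{Limiting cases.} If $F_A$ is constant, replace it by $F_A+\eps m$ and modify $F_B$ accordingly. If $a=0$, put $F=0$ on $(0,\eps)$ and $F=F_A(\cdot-\eps)$ on $(\eps,S+\eps)$, and exchange this last interval with $(S+\eps,S+\sigma)$. In both cases the kicks required before and after have a cost which tends to $0$ with $\eps$, by dominated convergence in~\eqref{kick}. The final densities have bounded variation and converge in $L^1$, hence in $X$.
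\end{proof}

\section{Slow regime}\label{sec:slow}

From now on $\log(\theta_+/\theta_-)>2\mu$.

\subsection{A stroke which gains energy}
We say that $F$ is \emph{monotone} if it is nonnegative and nondecreasing on $(0,\infty)$, tends to $1$ at infinity, and satisfies $\int_0^1F\,ds/s<\infty$.

For flows independent of $z$, and with $\Gamma=rV$, a stroke has zero residual when
\begin{equation}\label{radial}
\partial_t\rho=\Delta\log\rho,\qquad
\rho(\partial_t\Gamma+\partial_r\theta\,\partial_r\Gamma)=\mu r\partial_r(r^{-1}\partial_r\Gamma).
\end{equation}

\begin{lemma}\label{lem:gain}
There are $\tau\in(0,1/4]$, $q\in(0,1)$ and a smooth radial solution $(\rho^\sharp,\Gamma^\sharp)$ of~\eqref{radial} on $[0,\tau]$ with the following properties. Its data are nondecreasing in $r$ and constant for $r\ge2$, and the range $I^\sharp$ of $\rho^\sharp(0)$ lies in the interior of $I$. The values $F_0$ and $F_1$ of $\rho^\sharp(\Gamma^\sharp)^2$ at times $0$ and $\tau$ are monotone functions of $s$. They satisfy $F_i\les s^2$, $1-F_i\les e^{-r}$, and
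\begin{equation}\label{match}
\int_0^\infty\bigl(F_1(s)-F_0(s/q)\bigr)\frac{ds}s=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take nondecreasing data, constant for $r\ge2$, with $\rho$ and $\Gamma/r^2$ smooth on $\xR^2$. The vorticity $\Omega=r^{-1}\partial_r\Gamma$ solves $\partial_t\Omega+\cn(\Omega\nabla\theta)=\mu\cn(\theta\nabla\Omega)$. Hence $\Omega$ and $\partial_r\rho$ remain nonnegative, and they have Gaussian decay with all their derivatives. From~\eqref{radial} and $\rho\,\partial_r\theta=-\partial_r\log\rho$ we compute
$$
\int_0^\infty\partial_t(\rho\Gamma^2)\frac{dr}r
=2\int_0^\infty\frac{\Gamma^2}{r^2}\,\partial_r\log\rho\,dr-2\mu\int_0^\infty(\partial_r\Gamma)^2\frac{dr}r .
$$
If $\Gamma=\min(r^2,1)$ and $\rho$ jumps from $1/\theta_+$ to $1/\theta_-$ at $r=1$, the right side equals $2\log(\theta_+/\theta_-)-4\mu>0$. It is still positive for nearby smooth data of the required type. Multiply $\Gamma$ by a constant so that $\rho\Gamma^2=1$ at infinity. For small $\tau$ we then have $\int(F_1-F_0)\,ds/s=\log(1/q)$ with $q<1$. This is~\eqref{match}, because $\int(F_0(s/q)-F_0(s))\,ds/s=\log(1/q)$.
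\end{proof}

\subsection{Stability of the stroke}
\begin{nota}
Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $S\ge1$ and monotone $F$, we write $[\rho,F]$ for the profile $(\rho,\chi(s/S)^2F)$.
\end{nota}

\begin{proposition}\label{prop:stroke}
Let $M\ge1\ge\eps>0$. Assume that $\rho=\rho(s)$ has total variation at most $M$, and that $\norm{\rho-\rho^\sharp(0)}_W\le\eps$. Let $\rho(t)$ be its evolution under $\partial_t\rho=\Delta\log\rho$. Then
$$
[\rho,F_0]\leadsto[\rho(\tau),F_1]\quad\text{at cost}\quad C\bigl(M^{1/3}\eps^{1/6}+S^{-1}\bigr).
$$
\end{proposition}

\begin{proof}
Use the stroke $G=\chi(s/S)\sqrt{\rho^\sharp}\,\Gamma^\sharp$. Let $\tilde\rho(t)$ be the evolution of a density which is close to $\rho$ in $X$. By (A2) and (A3), $\tilde\rho(\tau)$ is close to $\rho(\tau)$ in $X$. Set
$$
\phi=\tilde\rho-\rho^\sharp,\qquad H=|\nabla\phi|+|\nabla\phi|^2+|\nabla^2\phi| .
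$$
We have $V=\chi(s/S)V^\sharp(\rho^\sharp/\tilde\rho)^{1/2}$, where $V^\sharp=\Gamma^\sharp/r$. The functions $V^\sharp$, $V^\sharp/r$ and $\nabla V^\sharp$ are $O(\jb r^{-1})$. The derivatives of $\rho^\sharp$, as well as $\partial_tV^\sharp$ and $(\Delta-r^{-2})V^\sharp$, are $O(e^{-r})$. Since the residual vanishes when $\chi=1$ and $\phi=0$, we get
\begin{equation}\label{res}
|\Rr|\les\jb r^{-1}H\,\mathbf 1_{s\le3S}+e^{-r}|\phi|+S^{-3/2}\mathbf 1_{2S\le s\le3S}.
\end{equation}

We estimate $H$ in two ways. By (A2), $|\nabla^k\phi|\le C_kt^{-k/2}$. Let $B$ be a ball of radius $\sqrt t$. After rescaling, the inequality $\norm{\cdot}_{H^2}^2\les\norm{\cdot}_{L^1}\norm{\cdot}_{H^6}$ on the unit ball gives
\begin{equation}\label{interp}
t^2\int_BH^2\les\int_B|\phi-c|,
\end{equation}
where $c$ is either $0$ or the mean of $\phi$ on $B$. Take $c=0$ and sum over a covering by such balls. By (A3), uniformly in $z_0$,
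$$
\int\jb r^{-3}\jb{z-z_0}^{-2}H^2\les\eps\,t^{-2}.
$$
Next consider the weight $\varpi=\jb r^{-3/2}(1+\jb r/\sqrt S)^{-3/2}\jb{z-z_0}^{-2}$. If the neighborhood of $\rho$ is small enough, then
$$
\int\varpi\,|\tilde\rho(x+h)-\tilde\rho(x)|\,dx\les M|h|^{1/5}\qquad(|h|\le1)
$$
at time $0$. By (A3) this persists up to time $\tau$, and the same bound holds for $\rho^\sharp$. Taking the mean for $c$ in~\eqref{interp}, we obtain $\int\varpi H^2\les Mt^{-2+1/10}$.

We combine the two bounds by H\"older's inequality with exponents $3$ and $3/2$. Then~\eqref{res} yields
$$
\norm{\Rr(t)}_{\ul}\les M^{1/3}\eps^{1/6}\,t^{-1+1/30}+\eps^{1/2}+S^{-1},
$$
which is integrable in time.
\end{proof}

\begin{remark}\label{rem:scale}
The cost per unit length of a stroke is invariant under the scaling $(t,s)\to(At,As)$. So, for $A\le1$, Proposition~\ref{prop:stroke} holds for the profiles $F_i(s/A)$ and the time $A\tau$, with a constant independent of $A$. The assumptions then bear on $\rho(As)$.
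\end{remark}

\section{The cycle}\label{sec:cycle}

In this section $\nu$ is large, $\sigma=\exp(\nu^{0.6})$ and $S=\sigma^7$. Constants are independent of $\nu$. A quantity is called \emph{negligible} if it is $O(\nu^{-k})$ for every $k$.

\subsection{Inflation}
For monotone $F$, set
$$
\Tr F(s)=\int_0^\infty F(m)\frac{s\,dm}{(m+s)^2},\qquad
e(F)^2=\frac\sigma S+\int_\sigma^\infty(1-\Tr F)\frac{ds}s .
$$
In the variable $y=\log s$, $F$ is the distribution function of a random variable $Y$. Then $\Tr F$ is that of $Y+Z$, where $Z$ is independent of $Y$ and has the density $e^y(1+e^y)^{-2}$. In particular $\Tr F$ is monotone.

If $F=\Tr^kF_i(\cdot/A)$ with $i\in\{0,1\}$, $k\le\nu$ and $A\le1$, then $e(F)$ is negligible. Indeed, for small $\vartheta>0$, the integral in $e(F)^2$ is
$$
\xE\bigl(Y+Z_1+\dots+Z_{k+1}-\log\sigma\bigr)_+\le C\vartheta^{-1}\exp\bigl(C\nu\vartheta^2-\vartheta\nu^{0.6}\bigr),
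$$
and we may take $\vartheta=\nu^{-1/2}$.

\begin{lemma}\label{lem:inflate}
Let $U\rho$ be obtained from $\rho$ by exchanging $(0,S)$ and $(S,S+\sigma)$. For monotone $F$, we have $[\rho,F]\leadsto[U\rho,\Tr F]$ and $[U\rho,\Tr F]\leadsto[\rho,F]$, both at cost $Ce(F)$.
\end{lemma}

\begin{proof}
Modify $F$ on $(S,S+\sigma)$ so that~\eqref{balance} holds with $a=0$. This costs $O(\sqrt{\sigma/S})$. After the exchange of Proposition~\ref{prop:swap}, the profile equals $F_B(s)$ on $(0,\sigma)$ and $F(s-\sigma)$ on $(\sigma,S+\sigma)$. Since
$$
1-F_B(s)=\Bigl(1+\frac sS\Bigr)\int_0^S(1-F(m))\frac{s\,dm}{(m+s)^2},
$$
we have $|F_B-\Tr F|\le2s/S$. Moreover
$$
\int_\sigma^\infty(1-F(s))\frac{ds}s\le\int_\sigma^\infty(1-F(s-\sigma))\frac{ds}s=\int_\sigma^\infty(1-\Tr F)\frac{ds}s .
$$
By~\eqref{kick}, a kick of cost $Ce(F)$ leads to $\Tr F$. The three steps are reversible.
\end{proof}

The first consequence is that the core can be refuelled.

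\begin{lemma}\label{lem:refuel}
Let $\tilde\rho$ be obtained from $\rho$ by removing finitely many disjoint intervals from $(0,S)$ and inserting them at the origin in a prescribed order, the rest being pushed outward. Then $[\rho,F]\leadsto[\tilde\rho,F]$ at cost $Ce(F)$, for every monotone $F$.
\end{lemma}

\begin{proof}
Go to $[U\rho,\Tr F]$, and replace $\Tr F$ by $1$ on $(\sigma,S+\sigma)$. Condition~\eqref{balance} then holds for any two adjacent subintervals of $(\sigma,S+\sigma)$. So the chosen intervals can be brought to the position $\sigma$, one after the other, at no cost. The result is $U\tilde\rho$. Restore $\Tr F$ and apply Lemma~\ref{lem:inflate} backward.
\end{proof}

The second consequence is that the velocity profile can be restored.

\begin{lemma}\label{lem:reshape}
For $A\le1$, we have $[\rho,F_1(\cdot/A)]\leadsto[\rho,F_0(\cdot/(qA))]$ at cost $C\nu^{-9/28}$.
\end{lemma}

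\begin{proof}
Set $P=\Tr^\nu F_1(\cdot/A)$ and $P'=\Tr^\nu F_0(\cdot/(qA))$. Apply Lemma~\ref{lem:inflate} $\nu$ times, kick from $P$ to $P'$, and apply it $\nu$ times backward. The density returns to $\rho$, and all costs are negligible except $d(P,P')$. This last quantity does not depend on $A$, so we take $A=1$.

Work in the variable $y=\log s$. Let $Y$ and $Y'$ have the distribution functions $F_1$ and $F_0(\cdot/q)$. The difference of these functions decays exponentially, and by~\eqref{match} it has zero integral. Its Fourier transform is therefore $O(|\xi|)$. The characteristic function of $Z$ is $\pi\xi/\sinh(\pi\xi)$, so Plancherel's identity gives
$$
\int|P-P'|^2dy\les\nu^{-3/2}.
$$
Let $\beta=\nu^{-6/7}$, and choose $y_*$ such that $(P+P')(y_*)=\beta$. Then
$$
\int_{y>y_*}\bigl(\sqrt P-\sqrt{P'}\bigr)^2dy\le\beta^{-1}\int|P-P'|^2dy\les\nu^{-9/14}.
$$
With $\Sigma=Z_1+\dots+Z_\nu$, H\"older's inequality gives
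$$
\int_{y<y_*}|P-P'|\,dy\le\xE\bigl(|Y-Y'|\,\mathbf 1_{\min(Y,Y')+\Sigma\le y_*}\bigr)\les\beta^{3/4}=\nu^{-9/14}.
$$
Hence $d(P,P')^2\les\nu^{-9/14}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amp}}
The function $\rin$ serves as a reservoir. By (A2), $|\nabla\rin|+|\nabla^2\rin|\les\sigma^{-2}$. By (A4), $\rin$ is within $C\sigma^{-2}$ of $\rho_h$ at $r=2\sigma^2$, and of $\rho_c$ at $r=2\sigma^3$. Thus each value $y\in I^\sharp$ is taken at some radius $r_y\in[2\sigma^2,2\sigma^3]$.

Let $J$ be the integer part of $\nu^{0.62}$. For $0\le j\le J$ we reach a profile $[\rho_j,F_0(\cdot/q^j)]$ such that
\begin{enumerate}[(a)]
\item $|\rho_j(s)-\rho^\sharp(0,s/q^j)|\le C/\sigma$ for $s<\sigma q^j$;
\item $|\rho_j-\rin|\le C(j+1)\sigma^{-2}$ for $r\ge3(j+1)\sigma$;
\item the total variation of $\rho_j$ is at most $C(j+1)$.
\end{enumerate}
Assume that the $j$th profile has been reached.

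\smallbreak\noindent{\sc Step 1:} \emph{Stroke.} By (a), (c) and Remark~\ref{rem:scale}, Proposition~\ref{prop:stroke} applies with $M\les J$ and $\eps\les\sigma^{-1/2}$. It leads to $F_1(\cdot/q^j)$ at a negligible cost. The total variation does not increase. Apply (A4) to the barriers $\rin\pm\bigl(C(j+1)\sigma^{-2}+|I|\psi(r)\bigr)$, where $\psi$ decreases from $1$ to $0$ over an interval of length $\sigma$. This shows that (b) persists for $r\ge(3j+4)\sigma$, with an additional error $O(\sigma^{-2})$.

\smallbreak\noindent{\sc Step 2:} \emph{Reshaping.} Lemma~\ref{lem:reshape} leads to $F_0(\cdot/q^{j+1})$ at cost $C\nu^{-9/28}$, with the same density.

\smallbreak\noindent{\sc Step 3:} \emph{Refuelling.} Divide $(0,4q^{j+1})$ into $\lceil\sigma\rceil$ equal intervals, and add the interval $(4q^{j+1},\sigma q^{j+1})$. On each of them, $\rho^\sharp(0,s/q^{j+1})$ is within $C/\sigma$ of its value $y$ at the left end. For each of them choose an interval of the same length in the shell $|r-r_y|<1$. These shells lie in $\{s<S\}$ and have $s$-length larger than $\sigma^2$, so the chosen intervals can be taken disjoint. By (b), the density on them is $y+O(J\sigma^{-2})$. Insert them at the origin by Lemma~\ref{lem:refuel}, at a negligible cost. This gives (a).

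The remaining fluid moves by at most $\sigma$ in $s$, hence by at most $1$ in $r$ where $r\ge\sigma$. This gives (b). The removals create $O(\sigma)$ jumps of size $O(J\sigma^{-2})$. The inserted values $y$ are ordered, so the jumps between inserted intervals add up to $O(1)$. This gives (c).

\smallbreak
The first profile is reached by a kick from $(\rin,0)$ to $[\rin,F_0]$, followed by Step~3. The kick costs $O(\sqrt{\log S})=O(\nu^{0.3})$. Since $0.62-9/28<0.3$, the total cost is $O(\nu^{0.3})$. The last profile satisfies $\int F'\,ds/s\ge J\log(1/q)$, which completes the proof.\qed

\section{Blow-up}\label{sec:blowup}

We now run the programs of Theorem~\ref{thm:amp} on shorter and shorter columns. The equations are invariant under
\begin{equation}\label{scaling}
(\rho,u,f)(t,x)\longrightarrow(\rho,a^{-1}u,a^{-3}f)(t/a^2,x/a),
\end{equation}
which multiplies $\norm u_{L^2}$ and $\norm f_{L^1L^2}$ by $\sqrt a$. Thus motions at small scales are cheap. It suffices to construct a solution for which $T$ and $\norm f_{L^1L^2}$ are finite, since smallness then follows from~\eqref{scaling}.

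\subsection{Transport of hot and cold fluid}
We use two facts about meridional flows, viewed in the plane $(s,z)$.

\smallbreak\noindent\textbf{(M)} Given two finite families of disjoint closed smooth discs in an open rectangle, with the same areas, there is a compactly supported Hamiltonian isotopy which takes the first family to the second. This is a standard consequence of Moser's theorem~\cite{Moser}.

\smallbreak\noindent\textbf{(T)} Suppose that an isotopy takes a compact subset of the interior of $D$ onto $D'$, and is run in a time $t_0$, pauses included. Then the final values of $\rho$ on $D'$ lie within $Ct_0$ of the interval spanned by its initial values on $D$. The constant depends only on the isotopy and the sets. This follows from (A4), applied to a transported cut-off function.

\smallbreak
Fix two disjoint closed discs in the square $(0,1)^2$, called \emph{hot} and \emph{cold}. A \emph{cell} of size $\ell$ is the image of this configuration under $(s,z)\mapsto(\ell^2s,\ell z+z_0)$. Each cell contains two cells of size $\ell/2$, one above the other, which we call its children. Their discs are eight times smaller in area. By (M), we can fix an isotopy which fills the hot discs of both children from the interior of the hot disc, and likewise for the cold ones. To \emph{divide} a cell with speed $K\ge1$ is to run this isotopy in the time $\ell^2/K$. By (T), the ranges of $\rho$ on the discs grow by $O(1/K)$.

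A \emph{cascade} of speed $K$ divides a cell with speed $K$, then its lower child with speed $4K$, and so on, the $i$th division having speed $i^2K$. If the first cell has size $\ell$, the cascade lasts $O(\ell^2/K)$, and the ranges grow by $O(1/K)$ in total.

\subsection{Estimate of the force}
The field $w$ will be a succession of stages. The stage $\iota$ starts at a time $t_\iota$, is supported in a cylinder $Z_\iota$ of radius and height at least $h_\iota$, and satisfies $|\nabla^jw|\les h_\iota^{-1-j}$ for $j\le3$. The initial datum counts as a stage with $h_\iota=1$. Set $\Theta=|\nabla\theta|^3+|\nabla^2\theta|^{3/2}$. We claim that
\begin{equation}\label{Theta}
\Theta(t,x)\les\sum_{t_\iota\le t}\max\bigl(h_\iota,\dist(x,Z_\iota)\bigr)^{-3}.
\end{equation}
Indeed, let $h$ be the smallest of these maxima. Each stage either vanishes on $B(x,h)$ or has $h_\iota\ge h$, so (A2) applies.

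The term $\iota$ in~\eqref{Theta} has $L^2$ norm $O(h_\iota^{-3}|Z_\iota|^{1/2})$. By~\eqref{mom} we have $|f_2|\les\Theta$ and, where $\Pi=0$,
\begin{equation}\label{crude}
|f_1|\les|\partial_tu|+|u||\nabla u|+|\nabla^2u|+|\nabla u|^{3/2}+\Theta .
\end{equation}
We call \emph{price} of a stage its contribution to $\norm f_{L^1L^2}$ through these bounds, its term in~\eqref{Theta} being integrated up to the final time $T$.

Consider the simultaneous division, with speed $K$, of a column of cells of size $\ell$ and total height $L$. Here $h_\iota=\ell/K$ and $|Z_\iota|=\pi\ell^2L$. In our construction the time which remains after the start of such a stage is always $O(\ell^2)$. Hence
\begin{equation}\label{price}
\text{the price of the division is }O(K^3\sqrt L).
\end{equation}
By summation, a cascade of speed $K$ issued from a cell of size $\ell$ has price $O(K^3\sqrt\ell)$.

\subsection{Insertion of a program}
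Let $e_*$ be the distance from $I^\sharp$ to the boundary of $I$. We say that a cell has \emph{defect} at most $e$ if, when it is created, $\rho\le\min I+e$ on its hot disc and $\rho\ge\max I-e$ on its cold disc.

\begin{proposition}\label{prop:insert}
Consider a flow which ends with a cascade, whose cells have defect at most $e<e_*$ and contain no swirl. Let $0<\delta<e_*-e$. The cascade can be interrupted at a cell of arbitrarily small size $\ell$, and continued inside this cell during a time $O(\ell^2)$, in such a way that:
\begin{enumerate}[(i)]
\item the new flow ends with a cascade whose cells have defect at most $e+\delta$;
\item during this cascade, a time independent swirl velocity of $L^2$ norm at least $1/\delta$ is present outside its cells;
\item the total price of the new stages, including the force which maintains this swirl, is at most $\delta$.
\end{enumerate}
\end{proposition}

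\begin{proof}
The parameters are fixed in the order in which they appear, and $\ell$ tends to $0$ last.

\smallbreak\noindent{\sc Step 1:} \emph{Choice of the program.} Once the cell of size $\ell$ is created, pause for a time $t_*\ell^2$. Choose $t_*$ so small that, by (T), the defect at the centers of the two discs is at most $e+\delta/2$. Along a sequence $\ell\to0$, the values of $\rho$ at these centers converge to limits $\rho_h<\min I^\sharp$ and $\rho_c>\max I^\sharp$. Apply Theorem~\ref{thm:amp} to these values. We obtain a neighborhood $\Ur$ of $\rin$ and a program starting from $G=0$. Its cost on $\Ur$ is at most $c=C\nu^{0.3}$, and its final swirl satisfies $\norm{G/r}_{\ul}\ge c\,\nu^{0.01}/C$. We take $\nu$ large in terms of $\delta$.

By (A2) and (A3) there are $\eps\ll\delta$ and $R_0$ with the following property. Suppose that, in $\{r<R_0\}$, a function with values in $I$ is within $5\eps$ of~\eqref{step}, outside a set of measure at most $\eps$ in each slab of unit height. Then its evolution at time $\sigma^4$ lies in $\Ur$. We also take $R_0$ so large that the program is supported in $\{r<R_0\}$.

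\smallbreak\noindent{\sc Step 2:} \emph{Preparation of a column.} After the pause, $|\nabla\rho|\le C(t_*)/\ell$ by (A2). So $\rho$ is within $\eps$ of $\rho_h$ and $\rho_c$ on two discs of fixed relative size. By (M) and (T), we can fill from them the discs of a descendant cell of size $L$, with $L/\ell$ fixed, the error being at most $2\eps$. By scaling, the price is $O(\sqrt\ell)$. Define the amplitude $\Lambda$ by
\begin{equation}\label{Lambda}
c\,\Lambda\sqrt L=\delta/C_1,
\end{equation}
where $C_1$ is a large constant depending only on $I$. Thus $\Lambda\to\infty$ as $\ell\to0$.

Divide this cell and all its descendants $m$ times with speed $m^2$, where $N=2^m\in[\Lambda^{20},2\Lambda^{20})$. We obtain a column of $N$ cells. The error increases by $O(1/m)$. By~\eqref{price} the price is $O(m^7\sqrt L)$, which tends to $0$.

Write the size of these cells as $L/N=R_1a$, with $R_1$ fixed and large, and rescale by~\eqref{scaling} so that $a$ is the unit of length. Set the top cell aside. In each of the others, cover $\{r<R_0\}$, up to a set of measure $\eps/2$, by finitely many disjoint discs which avoid $\{r=\sigma^3\}$. Since $R_1\gg R_0$, we may use (M) and (T) to fill the inner ones from the hot disc and the outer ones from the cold disc, with an additional error $\eps$. The price is $O(\sqrt L)$. Then wait for the time $\sigma^4$. By (A2), all derivatives of $\rho$ are now bounded on $\xR^3$, uniformly in $\Lambda$.

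\smallbreak\noindent{\sc Step 3:} \emph{Running the program.} Let $\psi(z)$ be a cut-off with uniformly bounded derivatives. We take it supported in the column deprived of its top cell, and equal to $1$ except within a bounded distance of the ends. Perform each kick by linear interpolation of $G$ in the time $\Lambda^{-3}$. Perform each stirring $\Lambda$ times faster, with its stream function multiplied by $\psi$, and call $w_\Lambda$ the resulting field. Perform the strokes at their own speed. The density solves~\eqref{rho}, and we set
$$
u=w_\Lambda+\Lambda\psi\frac G{r\sqrt\rho}\,e_\varphi .
$$
The pressure $\Pi$ is $0$ in a kick, $\Lambda^2\psi p$ in a stirring, and $-\Lambda^2\psi\int_r^\infty G^2r^{-3}dr$ in a stroke.

By (A5), the space derivatives of $\rho$ remain bounded uniformly in $\Lambda$. Where $\psi=1$, formula~\eqref{mom} therefore gives
$$
f_1=\Lambda\sqrt\rho\,r^{-1}\partial_tG\,e_\varphi+O(\Lambda^2),\qquad f_1=\Lambda^2\Rr+O(\Lambda),\qquad f_1=\Lambda\Rr\,e_\varphi
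$$
in a kick, a stirring and a stroke respectively. Here $\Rr$ is computed with the actual density. In a stroke the terms of order $\Lambda^2$ cancel exactly, because of the form~\eqref{ansatz}.

Call \emph{bulk} the part of the column at distance more than $\sqrt N$ from its ends. Translate the solution by any sequence of heights in the bulk. A subsequence of the densities converges locally, with all space derivatives, in the time variable proper to each operation. The limit is constant in the kicks, is transported in the stirrings, and diffuses in the strokes. By Steps~1 and~2, its initial value belongs to $\Ur$. Hence, at each time of the program, the upper limit of the largest $L^2$ norm of $\Rr$ on a unit slab of the bulk is at most $\sup_\Ur\norm{\Rr}_{\ul}$. By dominated convergence, and in the original units, the bulk contributes at most $(Cc+o(1))\Lambda\sqrt L$ to $\norm{f_1}_{L^1L^2}$. By~\eqref{Lambda}, this is less than $\delta/2$.

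Outside the bulk we have $\int\sup|f_1|\,dt=O(\Lambda^2)$ in the rescaled units. The corresponding price is $O(\Lambda^2N^{-1/4}\sqrt L)$, which tends to $0$. During the program the derivatives of $\rho$ are bounded, so~\eqref{Theta} holds with $h_\iota=a$ for this stage, up to a constant independent of $\Lambda$. Thus $f_2$ has price $O(\sqrt L)$.

\smallbreak\noindent{\sc Step 4:} \emph{The new cascade.} At the end of the program, keep the swirl velocity constant in time. Its $L^2$ norm is at least $c\,\nu^{0.01}\Lambda\sqrt L/C$, which exceeds $1/\delta$ by the choice of $\nu$. Start a cascade of speed $\Lambda^3$ from the top cell. This cell has waited for a time $O(a^2)$, which is small compared with $(R_1a)^2$. So (T) gives~(i) when $R_1$ is large.

The new cascade has price $O(\Lambda^9\sqrt{L/N})$ and lasts $O(a^2\Lambda^{-3})$. During this time we use~\eqref{crude} for the swirl, and~\eqref{Theta} with $h_\iota$ a fixed multiple of $a/\Lambda$ for the program. Both terms are $O(\Lambda^3a^{-2}\sqrt L)$ in $L^2$, so their price is $O(\sqrt L)$. All these quantities tend to $0$ with $\ell$.

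Finally, the swirl velocity is continuous and piecewise smooth in time, and $\Pi$ is piecewise smooth. We smooth both near the finitely many junctions. This does not affect $\rho$, and it changes $\norm f_{L^1L^2}$ as little as we wish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}
Take $u(0)=0$. Take a density $\rho(0)$ which equals $1$ outside a compact set, $\min I$ on the hot disc of the unit cell, and $\max I$ on its cold disc. Start a cascade whose speed is so large that all defects are at most $e_*/2$. Then apply Proposition~\ref{prop:insert} repeatedly, with numbers $\delta_j$ such that $\sum\delta_j<e_*/2$.

Each interruption can be made so late that the final time changes arbitrarily little. The final times then converge to some finite $T$, and the interruption times increase to $T$. We can also ensure that the time which remains after each program is at most doubled by all later modifications. The prices computed above are then valid up to a fixed factor.

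Only finitely many stages start before any given $t<T$. So the resulting solution is smooth on $[0,T)$, and it satisfies~\eqref{range} by (A1). The swirls left behind have disjoint supports, which do not meet the later stages, so the prices add up:
$$
\int_0^T\norm{f(t)}_{L^2}\,dt\le C+C\sum_j\delta_j<\infty .
$$
After the $j$th program, $\norm{v(t)}_{L^2}\ge\norm{u(t)}_{L^2}\ge1/\delta_j$. Hence $\norm{v(t)}_{L^2}\to\infty$ as $t\to T$. The scaling~\eqref{scaling} with small $a$ completes the proof.\qed

\appendix
\section{Estimates for the density equation}

We collect the standard facts used above about the equation $\partial_t\rho+w\cdot\nabla\rho=\Delta\log\rho$, for a smooth bounded divergence free field $w$ and data with values in $I$. It is uniformly parabolic, and we refer to~\cite{LSU} for (A1) and (A2).

\smallbreak\noindent\textbf{(A1)} There is a unique global solution with values in $I$. It is smooth for $t>0$, and the property $\rho-1\in H^\infty$ is propagated.

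\smallbreak\noindent\textbf{(A2)} If $|\nabla^jw|\les h^{-1-j}$ for $j\le3$ on $(t-h^2,t]\times B(x,h)$, then $|\nabla^k\rho(t,x)|\les h^{-k}$ for $k=1,2$. When $t<h^2$, the same holds provided that $|\nabla^k\rho(0)|\les h^{-k}$ on the ball for $k\le3$. If $w=0$, then $|\nabla^k\rho(t)|\le C_kt^{-k/2}$ for all $k$. These are the De Giorgi--Nash and Schauder estimates, rescaled.

\smallbreak\noindent\textbf{(A3)} Let $w=0$, and let $\varpi>0$ be integrable with $|\Delta\varpi|\le C\varpi$. Then two solutions satisfy
$$
\int\varpi\,|\rho-\rho'|(t)\le e^{C't}\int\varpi\,|\rho-\rho'|(0).
$$
This follows from Kato's inequality $\partial_t|\rho-\rho'|\le\Delta|\log\rho-\log\rho'|$. The same inequality for $\partial_r\rho$ shows that $\int|\partial_r\rho|\,dr$ is nonincreasing for radial solutions.

\smallbreak\noindent\textbf{(A4)} Let $\phi$ be bounded and transported by $w$, with $|\nabla\phi|^2+|\nabla^2\phi|\le A$. If $\rho\le\phi$ at time $0$, then $\rho\le\phi+CAt$, and similarly for lower bounds. Indeed, at a maximum of $\rho-\phi$ one has $\Delta\log\rho\le CA$, and at a minimum $\Delta\log\rho\ge-CA$.

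\smallbreak\noindent\textbf{(A5)} Let $w$ and $\rho(0)$ have bounded derivatives. On a fixed time interval, the solution of $\partial_t\rho+w\cdot\nabla\rho=\Lambda^{-1}\Delta\log\rho$ is bounded in $C^k$, for $\Lambda=1$ and uniformly for large $\Lambda$. For the latter case, set $Q=\sum_{1\le j\le k}|\nabla^j\rho|^2$. As long as $Q\le M$, one has
$$
(\partial_t+w\cdot\nabla-\Lambda^{-1}\theta\Delta)Q\le C_wQ+\Lambda^{-1}C(M),
$$
because the derivatives of order $k+1$ are absorbed by the dissipation. The maximum principle and a continuity argument conclude.

\end{document}
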